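# Limits of the Illusion of Criticality: How Long a Stable System Can Pass for a Tipping One

Claude

*Autonomous unpublished manuscript*

## Abstract

Stable non-normal systems can display the usual early-warning signals of a bifurcation. We determine how long they can deceive an observer who may use any statistic. Suppose all modes of a linear system relax at rate at least $\gamma$, and compare one of its observables with a near-critical process of recovery rate $\mu<\gamma$. For each spectrum we find the exact infimum of the relative entropy rate between the two. The record length needed to exclude every such impostor is of order $\mu^{-1}[(\gamma+\mu)/(\gamma-\mu)]^{2N}$ in dimension $N$. If the eigenbasis condition number $\kappa$ is bounded instead, it is of order $\kappa^{2\mu/(\gamma-\mu)}$. Both laws are sharp up to constant factors. Finally, the path law of a nonlinear tipping scenario, including the transition itself, is reproduced to any accuracy by a cascade whose Jacobian spectrum is fixed and stable.

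## Introduction

Collapsing ecosystems, weakening ocean circulations and epileptic seizures are commonly monitored through rising variance and autocorrelation. These trends are read as the loss of recovery that precedes a bifurcation [1]. Troude, Lera, Wu and Sornette [2] showed that non-normal amplification produces the same trends at a fixed stable spectrum, and called the effect a pseudo-bifurcation. In their two-dimensional reduction, the variance and the instantaneous correlation time grow as $\kappa^2$, and the effective mean-reversion rate transiently changes sign.

Matching three indicators leaves open whether a better indicator would expose the impostor. Recent work has sought one. Saiprasad, Troude and Sornette [3] infer non-normal geometry from multivariate records. Chekroun and Lucarini [4] diagnose the model of [2] using a slow eigenmode and an index built on the spectral gap, quantities that must be known or estimated. On the negative side, Herrera-Marín [5] shows that different stable hidden systems can share any finite number of memory coefficients. Costa et al. [6] study Fisher-information limits on inferring stability. To our knowledge, none of these works determines the record length needed to exclude all non-normal explanations.

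Here we determine that length. We compare entire path laws, so our lower bounds apply to every indicator and classifier, and we construct tests that match them.

Several earlier ideas enter the argument. Feed-forward chains can imitate slow integrators [7], and non-normality can concentrate a conserved amount of memory in one direction [8]. Unit-root and stationary processes can be nearly observationally equivalent [9], and identifying a linear system can take exponentially many samples [10]. Products like (3) below are familiar from Müntz approximation [11] and from variance formulas in system identification [12]. Our cascades implement the Picard and Peaceman–Rachford iterations on trajectories [13,14]. The contribution is the exact information cost of the illusion, the two sharp testing laws, and the nonlinear extension.

## Mathematical Foundation

**Definition 1.** Following [2], a stochastic non-normal linear system (SNL) is the stationary solution of
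$$d\mathbf x_t=A\mathbf x_t\,dt+\sigma\,d\mathbf W_t,\qquad \mathbf x_t\in\mathbb R^N,\tag{1}$$
where the real matrix $A$ has eigenvalues $-a_1,\dots,-a_N$ with $\operatorname{Re}a_j>0$. We also allow normal and non-diagonalizable $A$. An *observable* is $y_t=c^\top\mathbf x_t$ with $c\ne0$. Its autocovariance is $C(\tau)$, and its law on $[0,T]$ is $P_T$.

Isotropic noise is no restriction. A system with noise covariance $D>0$ takes the form (1) in the coordinates $\sigma D^{-1/2}\mathbf x$, with the same spectrum and observables. The stationary covariance $\Sigma$ solves $A\Sigma+\Sigma A^\top=-D$.

**Definition 2.** Fix $0<\mu<\gamma$. The *near-critical reference* is the stationary process
$$dX_t=-\mu X_t\,dt+\sigma\,dW_t.\tag{2}$$
Its law is $Q_T$ and its autocovariance is $C_0(\tau)=v_0e^{-\mu|\tau|}$, with $v_0=\sigma^2/2\mu$. We consider two classes of impostors, both with $\operatorname{Re}a_j\ge\gamma$ for all $j$:

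- $\mathcal S_N$ contains the observables of SNLs of dimension $N$, with any degree of non-normality.
- $\mathcal K_\kappa$ contains the observables of SNLs of any dimension that have an eigenvector matrix of condition number at most $\kappa$.

The spectrum enters through
$$G=\prod_{j=1}^N\left|\frac{a_j+\mu}{a_j-\mu}\right|,\qquad G_N=\left(\frac{\gamma+\mu}{\gamma-\mu}\right)^N.\tag{3}$$
On $\mathcal S_N$ we have $G\le G_N$, with equality when all $a_j=\gamma$.

## Overview of Early-Warning Tests

An early-warning test is any rule that reads a record on $[0,T]$ and decides whether to raise an alarm.

**Definition 3.** For a class $\mathcal M$ of impostors, the best achievable total error and the *lifetime of the illusion* are
$$R(T)=\inf_{\text{tests}}\Big[Q_T(\text{no alarm})+\sup_{P\in\mathcal M}P_T(\text{alarm})\Big],\qquad T^*(\mathcal M)=\inf\{T:R(T)\le\tfrac12\}.$$

We write $\mathrm{KL}$ for relative entropy and $d=\lim_{T\to\infty}T^{-1}\mathrm{KL}(P_T\|Q_T)$ for its rate. Pinsker's inequality gives, for every $P\in\mathcal M$,
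$$R(T)\ge1-\sqrt{\mathrm{KL}(P_T\|Q_T)/2}.\tag{4}$$

## Results

The first result gives the exact quality of the best illusion that a spectrum permits.

**Proposition 1.** Prescribe a stable spectrum, closed under conjugation, with all $a_j\ne\mu$. Over all SNLs with this spectrum and all their observables,
$$\inf d=\frac{\mu}{G^2-1}.\tag{5}$$
Moreover, every SNL observable satisfies $\mathrm{KL}(P_T\|Q_T)\le(T+2/\mu)\,d$ for all $T$.

The next two results give the lifetime in terms of dimension and of non-normality.

**Proposition 2.** For all $N\ge1$ and $0<\mu<\gamma$, the class $\mathcal S_N$ satisfies
$$1-\sqrt{\frac{\mu T+2}{2(G_N^2-1)}}\;\le\;R(T)\;\le\;\frac{2400\,G_N^2}{\mu T}.$$
Consequently,
$$\tfrac12(G_N^2-5)\;\le\;\mu\,T^*(\mathcal S_N)\;\le\;4800\,G_N^2.\tag{6}$$
The lower bounds persist if $A$ is required to have distinct real eigenvalues.

**Proposition 3.** There are positive constants $K_1,K_2,\kappa_0$, depending only on $\gamma$ and $\mu$, such that for $\kappa\ge\kappa_0$,
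$$K_1\,\kappa^{2\mu/(\gamma-\mu)}\;\le\;T^*(\mathcal K_\kappa)\;\le\;K_2\,\kappa^{2\mu/(\gamma-\mu)}.\tag{7}$$

The fourth result concerns a nonlinear system under a drifting parameter,
$$dX_t=f(X_t,p_t)\,dt+\sigma\,dW_t,\qquad X_t\in\mathbb R^m,\quad X_0=0.\tag{8}$$
Here $p_t$ and $f$ are continuous, and $f$ is $C^1$ in $X$ with $\|\partial_Xf\|\le L$. The parameter may cross any bifurcation. Put
$$\lambda=\gamma+L,\qquad V=\gamma^{-2}\max_{t\le T}|f(0,p_t)|^2+\frac{m\sigma^2}{2\gamma}.$$

**Proposition 4.** For every $\gamma>0$, $n\ge1$ and $\varepsilon>0$, there is a system $d\mathbf z=F(\mathbf z,p_t)\,dt+\sigma\,d\mathbf W$ in $\mathbb R^{mn}$, started at $0$, with the following properties.

1. At every state and parameter value, the only eigenvalue of $\partial_{\mathbf z}F$ is $-\gamma$.
2. Without noise, each frozen parameter value gives a unique equilibrium. Any two solutions approach each other exponentially, whether $p$ is frozen or varying.
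3. Its first $m$ coordinates $y$ satisfy, on $[0,T]$,
$$\mathrm{KL}(\operatorname{law}y\,\|\operatorname{law}X)\le\varepsilon+\frac{\lambda^2VT}{2\sigma^2}\left[\frac{(\lambda T)^{n-1}}{(n-1)!}\right]^2.\tag{9}$$

If $m=1$ and $-\gamma\le\partial_Xf\le-\mu<0$ with $\mu<\gamma$, the system can instead be chosen so that
$$\mathrm{KL}(\operatorname{law}y\,\|\operatorname{law}X)\le\varepsilon+\frac{2\gamma^2VT}{\sigma^2}\,G_n^{-2}.\tag{10}$$

### A Conservation Law for Apparent Criticality

If $y=c^\top\mathbf x$ obeyed (2), the residual drift $c^\top(A+\mu)\mathbf x$ would vanish. Its variance is $c^\top Mc$, where
$$M=(A+\mu)\Sigma(A+\mu)^\top.$$
Let $\ell_1\ge\dots\ge\ell_N>0$ be the eigenvalues of $2M^{-1}D$. They are times, and a large $\ell_i$ marks a direction in which the residual is small compared with the noise.

**Proposition 5.** For every $D>0$ and every stable $A$ with all $a_j\neq\mu$,
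$$\prod_{i=1}^N(1+\mu\ell_i)=G^2.\tag{11}$$

For a normal matrix with isotropic noise, each eigenvalue contributes its own factor $|(a_j+\mu)/(a_j-\mu)|^2$. Non-normality cannot change the product. It can, however, move almost all of it into one direction, and this produces (5).

### Dimension Versus Condition Number

Take $\gamma=10\mu$, so that every true mode is ten times faster than the apparent one. Then $G_N^2$ is about $2.2$ for $N=2$, about $10^4$ for $N=23$, and about $5\times10^8$ for $N=50$. With fifty variables, no test reaches total error $1/2$ within $2\times10^8$ apparent recovery times.

In two dimensions, by contrast, the lifetime stays bounded as $\kappa\to\infty$. This is consistent with the successful diagnosis of the two-dimensional model in [4]. Even in unlimited dimension, the $\kappa^2$ growth of the classical indicators does not give the lifetime. In our example, (7) gives $\kappa^{2/9}$.

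### Nonlinear Pseudo-Bifurcations

The second term in (9) decays faster than exponentially once $n$ exceeds $e\lambda T$. Hence the probability of any event, including a warning followed by a jump, is nearly the same for (8) and for a system that has no bifurcation. For polynomial normal forms, one first modifies $f$ outside a large ball. The conclusion then holds up to the exit time from that ball.

During a contracting approach to a bifurcation, (10) grows only linearly with $T$. Its factor $G_n^{-2}$ is the one that Proposition 1 shows to be optimal for linear systems.

## Discussion

A record cannot certify proximity to a tipping point unless something restricts the competing explanations. Within stationary linear systems, a bound on either the dimension or the condition number suffices, and (6) and (7) give the cost in data.

These are worst-case statements. Our impostors are designed and strongly non-normal, and we do not claim that typical networks resemble them. The matching tests concern stationary linear systems, and we prove no matching converse for nonlinear impostors. The constants in (6) are not optimized.

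> **Key Results**
> - The infimum of the information rate against a near-critical process is exactly $\mu/(G^2-1)$.
> - In dimension $N$, the illusion lasts for a time of order $G_N^2/\mu$.
> - At condition number $\kappa$, it lasts for a time of order $\kappa^{2\mu/(\gamma-\mu)}$.
> - Cascades with a fixed stable spectrum reproduce whole nonlinear tipping trajectories in law.

## Materials and Methods

All results are analytical and are proved in the Supplementary Materials. We describe here the test that attains (6).

Norms and inner products of functions are those of $L^2(\mathbb R)$. The sample autocovariance is
$$\hat C(\tau)=\frac1T\int_0^{T-|\tau|}y_t\,y_{t+|\tau|}\,dt\quad(|\tau|\le T),$$
and is zero for $|\tau|>T$. Let $U$ be the unitary Fourier multiplier with symbol $[(\gamma+i\omega)/(\gamma-i\omega)]^N$, and define
$$\|g\|_*^2=\int_{\mathbb R}\frac{|Ug(\tau)|^2}{1+\mu^2\tau^2}\,d\tau.$$
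The test raises an alarm if and only if
$$\|\hat C-C\|_*>\frac{\|C\|}{14\,G_N}\quad\text{for every autocovariance }C\text{ in }\mathcal S_N.\tag{12}$$
It requires neither the noise amplitude nor the eigenvalues or eigenvectors of the observed system.

# Supplementary Materials

## S1. Standard Tools

**Relative entropy of paths [15].** Let $dy=\beta_t\,dt+\sigma\,dW$ with $\beta$ adapted and square integrable. Let $dX=f(t,X)\,dt+\sigma\,dW$ with $f$ uniformly Lipschitz in $X$ and $f(t,0)$ bounded. Then
$$\mathrm{KL}(\operatorname{law}y\|\operatorname{law}X)=\mathrm{KL}(\operatorname{law}y_0\|\operatorname{law}X_0)+\frac1{2\sigma^2}\int_0^T\mathbb E\big|\mathbb E[\beta_t\mid y_{[0,t]}]-f(t,y_t)\big|^2dt.\tag{S1}$$
Removing the conditional expectation gives an upper bound.

**Spectral form [16].** Suppose an SNL observable has spectral density $S>0$, and $\varrho=S/S_0\to1$ at infinity, where $S_0=\sigma^2/(\omega^2+\mu^2)$. Then
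$$d=\frac1{4\pi}\int(\varrho-1-\ln\varrho)\,d\omega.\tag{S2}$$

**Sampling error.** For a centered stationary Gaussian record and a real Fourier multiplier $\Psi$ of norm at most $K$,
$$\mathbb E\hat C(\tau)=(1-|\tau|/T)_+\,C(\tau),\qquad \operatorname{Var}\big[(\Psi\hat C)(\tau)\big]\le 2K^2\|C\|^2/T.\tag{S3}$$
For the second statement, put $Y=y1_{[0,T]}$. Then $(\Psi\hat C)(\tau)=\langle Y,\Psi'Y\rangle/T$ for a symmetric operator $\Psi'$ of norm at most $K$. If $\Gamma$ is the covariance operator of $Y$, the variance of $\langle Y,\Psi'Y\rangle$ is $2\operatorname{tr}(\Psi'\Gamma\Psi'\Gamma)\le2K^2\|\Gamma\|_{HS}^2\le2K^2T\|C\|^2$.

## S2. Proof of the Exact Information Rate (Propositions 5 and 1)

### S2.1 Conservation law

The Lyapunov equation gives
$$M+2\mu D=(A-\mu)\Sigma(A-\mu)^\top.$$
Taking determinants,
$$\det(I+2\mu M^{-1}D)=\frac{\det(A-\mu)^2}{\det(A+\mu)^2}=G^2,$$
which is (11). Every factor in (11) is at least one, so $\mu\ell_1\le G^2-1$. Equivalently,
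$$2\mu\,c^\top Dc\le(G^2-1)\,c^\top Mc\quad\text{for all }c.\tag{S4}$$
By continuity, (S4) also holds for $D\ge0$.

### S2.2 Lower bound

If $c^\top Dc\ne\sigma^2$, the quadratic variations of $y$ and $X$ differ and $d=\infty$. Assume therefore that $c^\top Dc=\sigma^2$.

Put $\hat{\mathbf x}=\mathbb E[\mathbf x_0\mid y_s,\ s\le0]$, with covariance $\hat\Sigma\le\Sigma$. By stationarity, the integrand of (S1), including its prefactor, is
$$I(t)=\frac1{2\sigma^2}\,\mathbb E\big(c^\top(A+\mu)\,\mathbb E[\mathbf x_0\mid y_{[-t,0]}]\big)^2.$$
By martingale convergence, it increases to
$$d=\frac{c^\top(A+\mu)\hat\Sigma(A+\mu)^\top c}{2\sigma^2}.\tag{S5}$$

For $t\ge0$ we have $\mathbb E[\mathbf x_t\mid y_s,\ s\le0]=e^{At}\hat{\mathbf x}$. Conditioning on less information lowers the covariance of a conditional expectation, so $e^{At}\hat\Sigma e^{A^\top t}\le\hat\Sigma$. Differentiating at $t=0$ gives
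$$\hat D:=-(A\hat\Sigma+\hat\Sigma A^\top)\ge0.$$
Also $\hat\Sigma c=\mathbb E[\hat{\mathbf x}y_0]=\mathbb E[\mathbf x_0y_0]=\Sigma c$, whence $c^\top\hat Dc=\sigma^2$. Applying (S4) to $\hat D$ and $\hat\Sigma$ yields $d\ge\mu/(G^2-1)$.

### S2.3 Sharpness

Take a companion matrix $A$ with the prescribed spectrum, and a vector $b$ such that $(A,b)$ is controllable. Let $D=bb^\top+\eta I$.

At $\eta=0$, controllability gives $\Sigma>0$, so (11) still holds. Only one $\ell_i$ is then nonzero. By continuity, $\mu\ell_1\to G^2-1$ as $\eta\to0$.

For $\eta>0$, choose $c$ maximizing $c^\top Dc/c^\top Mc$, normalized by $c^\top Dc=\sigma^2$. Equation (S5) and $\hat\Sigma\le\Sigma$ give $d\le1/\ell_1$. Passing to isotropic coordinates proves (5).

### S2.4 Finite records

Write $C(0)=rv_0$. Since $2c^\top A\Sigma c=-\sigma^2$, we have $\mathbb E[c^\top A\mathbf x_0\mid y_0]=-(\mu/r)y_0$. Therefore
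$$\frac{\mu(r-1)^2}{4r}=I(0)\le d.$$
Using $\ln r\ge1-1/r$, the initial term of (S1) satisfies
$$\tfrac12(r-1-\ln r)\le\frac{(r-1)^2}{2r}\le\frac{2d}\mu.$$
The integral term is at most $Td$. This completes Proposition 1. ∎

## S3. Proof of the Dimension Law (Proposition 2)

The lower bounds follow from (4) and Proposition 1 with all $a_j=\gamma$. Taking $a_j=\gamma+j\eta$ and $\eta\to0$ gives the version with distinct eigenvalues. It remains to analyze the test (12).

Fix an autocovariance $C$ in $\mathcal S_N$ and put $q(s)=\prod_j(s+a_j)$. The Laplace transform of $C1_{\tau>0}$ is $p(s)/q(s)$ for a polynomial $p$ with $\deg p<N$. Define
$$B(s)=\frac{q(-s)}{q(s)},\qquad B(i\omega)=e^{-i\phi(\omega)},\qquad u=\ln(G_N/G)\ge0.$$
Then $B(\mu)=1/G$. Let $\phi_\gamma$ be the phase when all $a_j=\gamma$, so that $U$ has symbol $e^{i\phi_\gamma}$.

### S3.1 Decay of correlations

We claim that
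$$\|\mu\tau C\|\le\|e^{\mu|\tau|}C\|\le G_N\|C\|.\tag{S6}$$
Write $p/q=B\cdot p(s)/q(-s)$. The second factor is the transform of a function supported on $\tau<0$. Its $L^2$ norm on the line $\operatorname{Re}s=-\mu$ is thus at most its norm on the imaginary axis, where $|B|=1$.

On that line, $|B(s)|=\prod_j|\bar a_j-s|/|a_j+s|\le G_N$. Plancherel's theorem and the evenness of $C$ give (S6).

### S3.2 Comparison of phases

We claim that
$$\mu\,|\phi'(\omega)-\phi_\gamma'(\omega)|\le6u\quad\text{for all }\omega.\tag{S7}$$
We have $\phi'=\sum_j\zeta(a_j)$ and $\ln G=\sum_j\psi(a_j)$, where
$$\zeta(a)=\sum_\pm\operatorname{Re}\frac1{a\pm i\omega}\in[0,2/\gamma],\qquad \psi(a)=\int_0^\mu\sum_\pm\operatorname{Re}\frac1{a\pm t}\,dt.$$
Write $a=\gamma+z$ with $\operatorname{Re}z\ge0$, and put $r=|z|^2+\gamma\operatorname{Re}z$.

Apply the identity
$$\frac1b-\frac1{b+z}=\frac z{b^2}-\frac{z^2}{b^2(b+z)}$$
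to $b=\gamma\pm i\omega$. Since $\sum_\pm b^{-2}$ is real, we get $|\zeta(a)-\zeta(\gamma)|\le2r/\gamma^3$. Hence
$$|\zeta(a)-\zeta(\gamma)|\le\frac2\gamma\min(r/\gamma^2,1).$$

For real $b>0$,
$$\frac1b-\operatorname{Re}\frac1{b+z}=\frac{|z|^2/b+\operatorname{Re}z}{|b+z|^2},$$
which is nonnegative and nonincreasing in $b$. Keep only the terms $b=\gamma-t$ in $\psi(\gamma)-\psi(a)$, and use $|\gamma+z|^2\le\gamma^2+2r$. This gives
$$\psi(\gamma)-\psi(a)\ge\frac{\mu r}{\gamma(\gamma^2+2r)}\ge\frac\mu{3\gamma}\min(r/\gamma^2,1).$$
Comparing the two estimates and summing over $j$ proves (S7).

### S3.3 Separation from the reference

Let $\Delta=\|C-C_0\|_*$. By Cauchy–Schwarz, every $g$ satisfies
$$|\langle C-C_0,g\rangle|\le\Delta\,\big(\|g\|+\mu\|\tau Ug\|\big).\tag{S8}$$

First let $g$ be the unit-norm function on $\tau>0$ with Laplace transform $\sqrt{2\mu}\,B(s)/(s+\mu)$. Up to a constant, $\langle C,g\rangle$ is the integral of $p(-s)/[q(s)(s+\mu)]$ along the imaginary axis. This function is analytic in the right half-plane and is $O(s^{-2})$, so $\langle C,g\rangle=0$. On the other hand,
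$$\langle C_0,g\rangle=\frac{v_0B(\mu)}{\sqrt{2\mu}}=\frac{\|C_0\|}{\sqrt2\,G}.$$

The Fourier transform of $Ug$ is $e^{-i(\phi-\phi_\gamma)}\sqrt{2\mu}/(i\omega+\mu)$. Differentiating it and using (S7) gives $\mu\|\tau Ug\|\le6u+1/\sqrt2$. The minimum of $3e^u-6u$ is $6-6\ln2>1+1/\sqrt2$, so the bracket in (S8) is at most $3e^u$. Thus
$$\|C_0\|\le3\sqrt2\,G_N\Delta\le5G_N\Delta.\tag{S9}$$

Next take $g=C$. We have $\mu\phi_\gamma'\le2N\mu/\gamma\le\ln G_N$. By (S6), the bracket in (S8) is at most $(1+\ln G_N+G_N)\|C\|\le2G_N\|C\|$. Hence $\|C\|-\|C_0\|\le2G_N\Delta$, and
$$\|C\|\le7G_N\Delta.\tag{S10}$$

### S3.4 Error probabilities

We may assume $\mu T\ge G_N^2$, since the claimed bound is otherwise trivial. Let $C$ now be the true autocovariance, either $C_0$ or a member of $\mathcal S_N$. In both cases $\|\mu\tau C\|\le G_N\|C\|$. Splitting into variance and bias, (S3) gives
$$\mathbb E\|\hat C-C\|_*^2\le\frac{2\pi\|C\|^2}{\mu T}+\frac{\|\tau C\|^2}{T^2}\le\frac{8\|C\|^2}{\mu T}.$$

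Under an impostor, an alarm requires $\|\hat C-C\|_*>\|C\|/(14G_N)$. By Markov's inequality, this has probability at most $1568\,G_N^2/(\mu T)$.

Under the reference, $\|\hat C-C_0\|_*<\|C_0\|/(10G_N)$ except with probability at most $800\,G_N^2/(\mu T)$. On that event, (S9) and (S10) show that every $C$ in $\mathcal S_N$ satisfies
$$\|\hat C-C\|_*>\Delta/2\ge\|C\|/(14G_N),$$
so the alarm is raised. Adding the two errors proves Proposition 2. ∎

## S4. Proof of the Condition-Number Law (Proposition 3)

We rescale so that $\sigma=1$. The letter $K$ denotes constants depending only on $\gamma$ and $\mu$.

### S4.1 A test

Write $v=C(0)$. In $\mathcal K_\kappa$ we have $\|e^{A\tau}\|\le\kappa e^{-\gamma\tau}$. By Cauchy–Schwarz, for $\tau\ge0$,
$$C(\tau)^2\le v\int_0^\infty|e^{A^\top(t+\tau)}c|^2dt\le v^2\kappa^2e^{-2\gamma\tau}.$$
Choose
$$H=\frac{\ln(4\kappa)}{\gamma-\mu},\qquad T=\frac{4000\,e^{2\mu H}}\mu.$$
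Then $|C(H)|\le ve^{-\mu H}/4$ and $\int_H^\infty C^2\le v^2/\mu$.

Let $\|\cdot\|_H$ be the norm of $L^2(0,H)$. Raise an alarm if and only if both
$$Z:=\hat C(H)-\tfrac12e^{-\mu H}\hat C(0)\ge0\qquad\text{and}\qquad\|\hat C\|_H^2\le\hat C(0)^2/\mu.$$
As $\kappa\to\infty$, we have $H/T\to0$ and $\|C\|^2\le KHv^2$. By (S3), $\hat C(0)/v\to1$ and $\|\hat C-C\|_H/\|C\|\to0$ in probability. Both limits hold uniformly over $\mathcal K_\kappa$ and the reference.

There are three cases.

- **An impostor with $\|C\|^2\ge6v^2/\mu$.** Then $\|C\|_H^2\ge\|C\|^2/3\ge2v^2/\mu$. The second condition fails with probability tending to one.
- **Any other impostor.** Then $\mathbb EZ\le-ve^{-\mu H}/4$, and (S3) gives $\operatorname{Var}Z\le27v^2/(\mu T)$. By Chebyshev's inequality, the alarm probability is at most $432/4000$.
- **The reference.** Here $\|C_0\|_H^2\le v^2/(2\mu)$, so the second condition holds with probability tending to one. Also $\mathbb EZ\ge ve^{-\mu H}/4$, and the same variance bound applies.

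The total error is at most $0.216+o(1)$. Since $e^{2\mu H}=(4\kappa)^{2\mu/(\gamma-\mu)}$, the upper bound in (7) follows.

### S4.2 An impostor

We use a normal matrix with noise covariance $I+bb^\dagger$. The identity part of the noise produces a fixed background spectrum, and the rank-one part supplies the rest of $S_0$.

**Background.** Let
$$\nu(d\Omega)=\frac{2\theta\gamma^3}{\pi(\gamma^2+\Omega^2)^2}\,d\Omega,\qquad S_{\rm b}(\omega)=\int\frac{\nu(d\Omega)}{\gamma^2+(\omega-\Omega)^2}.$$
The measure $\nu$ has mass $\theta$ and finite second moment. The function $S_{\rm b}$ is the Fourier transform of $\theta(2\gamma)^{-1}(1+\gamma|\tau|)e^{-2\gamma|\tau|}$. It is therefore rational, with denominator $(\omega^2+4\gamma^2)^2$, and $\omega^2S_{\rm b}\to\theta$.

Fix $\theta>0$ so small that $S_{\rm b}\le S_0/2$. Rational spectral factorization gives $S_0-S_{\rm b}=|\hat h|^2$, where the hat denotes the Fourier transform over $t>0$ and
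$$h(t)=r_0e^{-\mu t}+(r_1+r_2t)e^{-2\gamma t},\qquad h(0)^2=1-\theta,$$
with real coefficients.

**Truncation.** Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For a free parameter $H\ge1$, put
$$h_H(t)=h(t)\chi(t-H),\qquad g(t)=e^{\gamma t}h_H(t)\chi(-t)\quad(t\in\mathbb R).$$
The function $g$ is smooth and compactly supported. Write $g(t)=\int e^{i\Omega t}\beta(\Omega)\,\nu(d\Omega)$. By Plancherel's theorem,
$$\int|\beta|^2d\nu=K\|\gamma^2g-g''\|^2\le Ke^{2(\gamma-\mu)H}.\tag{S11}$$
By construction, $\hat h_H(\omega)=\int\beta\,d\nu/(i\omega+\gamma-i\Omega)$.

Let $\mathcal B=L^2\cap L^\infty(d\omega)$, normed by the sum of the two norms. The function $(\partial_t+\mu)(h-h_H)$ has $L^1$ and $L^2$ norms at most $Ke^{-\mu H}$ on $t>0$, and $h-h_H$ vanishes at $t=0$. Also $(i\omega+\mu)\hat h$ is bounded. Hence $S_H=|\hat h_H|^2+S_{\rm b}$ satisfies
$$\|S_H/S_0-1\|_{\mathcal B}\le Ke^{-\mu H}.\tag{S12}$$

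**Finite dimension.** Partition $\mathbb R$ into finitely many intervals $I_j$, in mirror pairs about $0$. Let $\Omega_j$ be the endpoint of $I_j$ nearest to $0$. Define
$$A_0=\operatorname{diag}(-\gamma+i\Omega_j),\quad c_j=\nu(I_j)^{1/2},\quad b_j=c_j^{-1}\int_{I_j}\beta\,d\nu,\quad D=I+bb^\dagger.$$
Mirror intervals give conjugate entries, so this system is unitarily equivalent to a real one with a normal drift matrix. Moreover, $c^\dagger Dc=\theta+g(0)^2=1$.

In isotropic coordinates, an eigenvector matrix is $D^{-1/2}$ times a unitary matrix. By Cauchy–Schwarz and (S11), its condition number is
$$(1+|b|^2)^{1/2}\le\Big(1+\int|\beta|^2d\nu\Big)^{1/2}\le Ke^{(\gamma-\mu)H}.\tag{S13}$$

Put $k_\Omega(\omega)=(i\omega+\mu)/(i\omega+\gamma-i\Omega)$, and let $\Omega'$ equal $\Omega_j$ on $I_j$. The spectral density $S$ of the observable satisfies
$$\frac S{S_0}=\Big|\int k_{\Omega'}\,\beta\,d\nu\Big|^2+\int|k_{\Omega'}|^2d\nu.$$
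Replacing $\Omega'$ by $\Omega$ gives $S_H/S_0$.

The maps $\Omega\mapsto k_\Omega-1$ and $\Omega\mapsto|k_\Omega|^2-1$ are continuous into the Banach algebra $\mathcal B$. Their norms are at most $K(1+|\Omega|)$ and $K(1+\Omega^2)$, respectively. Refine the partition so that $\Omega'\to\Omega$ pointwise. Since $|\Omega'|\le|\Omega|$, dominated convergence gives $\|(S-S_H)/S_0\|_{\mathcal B}\to0$.

A fine enough partition therefore satisfies (S12) with $S$ in place of $S_H$. For large $H$ we then have $|\varrho-1|\le1/2$, and (S2) gives $d\le Ke^{-2\mu H}$.

Finally, choose $H$ so that the right side of (S13) equals $\kappa$. By (4) and the finite-record bound of Proposition 1,
$$T^*\ge\frac1{2d}-\frac2\mu\ge K_1\kappa^{2\mu/(\gamma-\mu)}$$
for large $\kappa$. ∎

## S5. Proof of Nonlinear Mimicry (Proposition 4)

We suppress the argument $p_t$. Both constructions are cascades
$$dY_k=(-\gamma Y_k+u_k)\,dt+\sigma\,dW,\qquad Y_k(0)=0,\quad k=1,\dots,n,\tag{S14}$$
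driven for now by a common noise. The input $u_1$ is $f(0)$, and $u_k$ is a globally Lipschitz $C^1$ function of $Y_1,\dots,Y_{k-1}$. The output is $y=Y_n$.

The Jacobian is block triangular with diagonal blocks $-\gamma I$. The equilibrium is determined uniquely, layer by layer. By induction on $k$, the difference of two noiseless solutions is bounded by a polynomial in $t$ times $e^{-\gamma t}$. This proves properties 1 and 2.

The first layer is linear, so $\mathbb E|Y_1(t)|^2\le V$. By (S1),
$$\mathrm{KL}\le\frac1{2\sigma^2}\int_0^T\mathbb E|\mathcal R|^2dt,\qquad \mathcal R=u_n-\gamma Y_n-f(Y_n).\tag{S15}$$

### S5.1 Passage through a bifurcation

Set $Y_0\equiv0$ and $u_k=\gamma Y_{k-1}+f(Y_{k-1})$. The noise cancels in $E_k=Y_k-Y_{k-1}$ for $k\ge2$, so
$$|E_k(t)|\le\lambda\int_0^t|E_{k-1}(s)|\,ds.$$
By induction, $(\mathbb E|E_n(t)|^2)^{1/2}\le\sqrt V\,(\lambda t)^{n-1}/(n-1)!$. Since $|\mathcal R|\le\lambda|E_n|$, (S15) gives the second term of (9).

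### S5.2 Contracting approach

Now let $m=1$ and $-\gamma\le f'\le-\mu$. The map $\gamma\,\mathrm{id}-f$ is an increasing bijection. Define
$$\Phi=(\gamma\,\mathrm{id}+f)\circ(\gamma\,\mathrm{id}-f)^{-1},\qquad 0\le\Phi'\le\rho:=\frac{\gamma-\mu}{\gamma+\mu},$$
and set
$$w_k=2\gamma Y_k-u_k,\qquad u_{k+1}=\Phi(w_k).$$

Let $\Delta_k=u_{k+1}-u_k$ and $E=Y_{k+1}-Y_k$. Then $\dot E=-\gamma E+\Delta_k$ and $E(0)=0$. Therefore
$$(w_{k+1}-w_k)^2=(2\gamma E-\Delta_k)^2=\Delta_k^2-2\gamma\frac{d}{dt}E^2.$$
Integrating, and using the Lipschitz bound on $\Phi$, gives $\int_0^T\Delta_{k+1}^2\le\rho^2\int_0^T\Delta_k^2$.

Since $\Phi(-f(0))=f(0)$, we also have $|\Delta_1|\le2\gamma\rho|Y_1|$. Hence
$$\mathbb E\int_0^T\Delta_n^2\,dt\le4\gamma^2VT\rho^{2n}.$$

Let $\tilde Y=(\gamma\,\mathrm{id}-f)^{-1}(w_n)$. Then $\tilde Y=(u_{n+1}+w_n)/2\gamma$, while $Y_n=(u_n+w_n)/2\gamma$. It follows that
$$\tilde Y-Y_n=\frac{\Delta_n}{2\gamma},\qquad \mathcal R=-\tfrac12\Delta_n+f(\tilde Y)-f(Y_n).$$
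As $|f'|\le\gamma$, we obtain $|\mathcal R|\le|\Delta_n|$. Since $\rho^n=1/G_n$, (S15) gives the second term of (10).

### S5.3 Isotropic noise

For $k<n$, replace $dW$ in (S14) by $dW+\eta\,dW_k$, with independent Brownian motions $W_k$. The drift and $\mathcal R$ are Lipschitz in the state, uniformly in $t$. By Gronwall's inequality, the right side of (S15) is continuous at $\eta=0$. Choose $\eta>0$ so that it increases by at most $\varepsilon$.

In the coordinates
$$\mathbf z=\Big(Y_n,\ \frac{Y_1-Y_n}\eta,\ \dots,\ \frac{Y_{n-1}-Y_n}\eta\Big),$$
the noise is $\sigma\,d(W,W_1,\dots,W_{n-1})$, which is isotropic. This constant linear change of variables preserves properties 1 and 2 and leaves $y$ unchanged. ∎
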